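\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FOP}{\operatorname{FOP}}
\newcommand{\NFOP}{\operatorname{NFOP}}
\newcommand{\IFOP}{\operatorname{IFOP}}
\newcommand{\IP}{\operatorname{IP}}
\newcommand{\NIP}{\operatorname{NIP}}
\newcommand{\SOP}{\operatorname{SOP}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bF}{\mathbf{F}}
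\newcommand{\bK}{\mathbf{K}}
\newcommand{\seq}{\subseteq}

\begin{document}

\title[Singletons, composition, and collapse]{The functional order property: singletons, composition, and collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03C45, 05D10}

\begin{abstract}
We strengthen the main results of Abd Aldaim, Conant, and Terry on the functional order property $\FOP_k$. We show that $\FOP_k$ is always witnessed by a formula with parameters in which all $k+1$ variables are singletons, and that $\NFOP_k$ is characterized by the collapse of indiscernibles indexed by a generic linear order on $k$-tuples. We prove that composing a relation from an $\NFOP_n$ theory with arbitrary $k$-ary functions yields an $\NFOP_{kn}$ relation, and that $kn$ is optimal. It follows that infinite dimensional non-degenerate alternating $k$-linear spaces over a field $K$ are $\NFOP_{kn}$ if and only if $K$ is $\NFOP_n$. We also show that $\FOP_2$ and Takeuchi's $2$-order property define the same dividing line, and that $\FOP_k$ coincides with $\IP_k$ in theories without $\SOP_3$. Along the way we solve a problem on Ramsey classes posed by the same authors.
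\end{abstract}

\maketitle

\section{Introduction}

Stability and NIP restrict the configurations that can be encoded by a formula with two groups of variables. Shelah's $k$-dependence ($\NIP_k$) carries the second notion over to formulas with $k+1$ groups, and it now has a substantial theory \cite{CPT,CH2,CH3,CHe}. A corresponding version of stability came out of the work of Terry and Wolf \cite{TW1,TW2} on hypergraph and arithmetic regularity.

\begin{definition}\label{def:FOP}
Let $T$ be a complete theory with monster model $\M$. A formula $\varphi(x_1,\ldots,x_{k+1})$ has $\FOP_k$ if there are tuples $a_f$, for $f\colon\omega^{k-1}\to\omega$, and $b^t_i$, for $t\in[k]$ and $i<\omega$, such that
\[
\M\models\varphi(a_f,b^1_{i_1},\ldots,b^k_{i_k})\iff i_k\leq f(i_1,\ldots,i_{k-1}).
\]
If no formula has $\FOP_k$, then $T$ is $\NFOP_k$.
\end{definition}

Thus $\NFOP_1$ is stability. The model theory of this notion was developed by Abd Aldaim, Conant, and Terry \cite{ACT}. Their central theorem characterizes $\NFOP_k$ by the collapse of indiscernibles indexed by a structure $\cH_k$. It has linearly ordered parts $P_1,\ldots,P_{k+1}$ and a generic linear order on $(P_1\times\dots\times P_k)\cup P_{k+1}$. From this they deduce that the first $k$ variables of a witness to $\FOP_k$ can be taken to be singletons. The definition is not symmetric in the last variable, and their argument does not bound its length. Our first result removes this exception.

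\begin{theorem}\label{thm:single}
If $T$ has $\FOP_k$, then some formula $\varphi(x_1,\ldots,x_{k+1})$ with parameters has $\FOP_k$ and satisfies $|x_1|=\dots=|x_{k+1}|=1$.
\end{theorem}

Moving the parameters into $x_{k+1}$ recovers \cite[Theorem 1.4]{ACT}. Parameters cannot be avoided: the generic $(k+2)$-uniform hypergraph has $\FOP_k$, while its parameter-free formulas in $k+1$ single variables only express equalities. The case $k=1$ is due to Simon \cite{Si}, who also noted the analogue for $\IP_k$.

Next we sharpen the collapse theorem itself. Let $\cF_k$ be $\cH_k$ with the part $P_{k+1}$ deleted. A sequence indexed by either structure \emph{collapses} if it is indiscernible with respect to the parts and their orders alone ($\cL''_k$-indiscernible, in the notation of \cite{ACT}).

\begin{theorem}\label{thm:collapse}
The following are equivalent.
\begin{enumerate}[$(i)$]
\item $T$ is $\NFOP_k$.
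\item Every $\cF_k$-indiscernible sequence collapses.
\item For every finite set $C$, every sequence of singletons that is $\cH_k$-indiscernible over $C$ collapses over $C$.
\end{enumerate}
\end{theorem}

The implication $(i)\Rightarrow(ii)$ is stated in \cite[Remark 3.30]{ACT}, where its converse is expected to fail.

The other main result of \cite{ACT} is a composition lemma, which says that substituting binary functions into a formula of a stable theory produces an $\NFOP_2$ formula. We prove the full range of such statements.

\begin{theorem}\label{thm:comp}
Let $T$ be a complete $\cL$-theory whose reduct to $\cL_0\seq\cL$ is $\NFOP_n$. Let $\theta(w_1,\ldots,w_d)$ be an $\cL_0$-formula, and let $f_1,\ldots,f_d$ be $\cL$-definable functions, each depending on at most $k$ of the tuples $x_1,\ldots,x_{kn+1}$. Then $\theta(f_1,\ldots,f_d)$ is $\NFOP_{kn}$ in $T$.
\end{theorem}

Both the hypothesis and the conclusion are optimal (Remark \ref{rem:sharp}). The $\NIP$ analogue was proved for $n=1$ by Chernikov and Hempel \cite{CH2,CH3}, and for all $n$ by Chernikov and He \cite{CHe}. Under our hypothesis, their theorem gives only the weaker conclusion $\NIP_{kn}$. As an application we obtain the following (see Theorem \ref{thm:forms} for a more general statement). The case $k=2$, $n=1$ is in \cite[Theorem 1.7]{ACT}.

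\begin{theorem}\label{thm:alt}
Let $K$ be a field and $k\geq 2$. The theory of infinite dimensional non-degenerate alternating $k$-linear spaces over $K$ is $\NFOP_{kn}$ if and only if $K$ is $\NFOP_n$. In particular, it is $\NFOP_k$ if and only if $K$ is stable.
\end{theorem}

We also compare $\FOP_k$ with its two neighbors. For $k\geq2$, define $\IFOP_k$ as in Definition \ref{def:FOP}, but using only the functions $f$ that are weakly increasing in their last argument. Then $\IFOP_2$ is the $2$-order property $\operatorname{OP}_2$ of Takeuchi \cite{Tak}, and it is strictly weaker than $\FOP_2$ for individual formulas.

\begin{theorem}\label{thm:IFOP}
For $k\geq 2$, a theory has $\IFOP_k$ if and only if it has $\FOP_k$.
\end{theorem}

A theory separating $\IFOP_2$ from $\FOP_2$ is announced, without proof, in \cite[Section 2.3]{ACT}. Theorem \ref{thm:IFOP} shows that there is no such theory. Other extensions of Takeuchi's definition to $k>2$ are possible (see \cite{Kim}), and we make no claim about them.

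\begin{theorem}\label{thm:SOP}
If some formula has $\FOP_k$ but not $\IP_k$, then $T$ has $\SOP_3$. In particular, a simple theory is $\NFOP_k$ if and only if it is $\NIP_k$.
\end{theorem}

As reported in \cite[Section 6]{Han}, Chernikov had shown that $\NIP_2$, $\NFOP_2$, and $\operatorname{NOP}_2$ agree in simple theories with $4$-amalgamation. For $k=1$, Shelah's theorem \cite{Sh} gives the strict order property in place of $\SOP_3$. We do not know whether every $\NIP_k$ theory with $\FOP_k$ has the strict order property.

Theorems \ref{thm:single} and \ref{thm:comp} are both cases of one reduction theorem, proved in Section \ref{sec:reduction}. Its two basic operations, removing a function and compressing the coordinates on which it depends, are those of Chernikov and He \cite{CHe}. For $\IP_k$, the reduction amounts to their theorem combined with Simon's. The new difficulty for $\FOP_k$ is that transposing two $k$-tuples creates a new last variable, and this changes which coordinates the functions depend on.

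All of our arguments use structural Ramsey theory. In Section \ref{sec:ramsey} we show that the blow-up operation of \cite{ACT} preserves the Ramsey property, which solves the problem posed at the end of that paper.

\subsection*{Notation}
Throughout, $k,n\geq1$, and $T$ is a complete, possibly many-sorted, theory with monster model $\M$. We write $[n]=\{1,\ldots,n\}$. Given sets $(X_t)_{t\in V}$ and $I\seq V$, let $X_I=\prod_{t\in I}X_t$, so that $X_\emptyset$ has one element. For a condition $c$, the formula $\varphi^{c}$ is $\varphi$ if $c$ holds and $\neg\varphi$ otherwise. Numbered citations of \cite{ACT} refer to the version of June 2025.

\section{Index structures}

This section introduces the finite structures that index our configurations, along with two lemmas used in all later sections.

\subsection{Encoding relations}
Let $(X_t)_{t\in V}$ be finite sets and let $z\in V$. A \emph{threshold relation} (at $z$) is a relation of the form
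\[
\{u\in X_V: F(u|_{V\setminus\{z\}})<u_z\},\quad\text{where } X_z\subset\R \text{ and } F\colon X_{V\setminus\{z\}}\to\R\setminus X_z.
\]
A formula $\varphi(x_1,\ldots,x_{k+1})$ \emph{encodes} $R\seq X_{[k+1]}$ if there are tuples $a^t_i$, for $i\in X_t$, such that $\varphi(a^1_{u_1},\ldots,a^{k+1}_{u_{k+1}})$ holds exactly when $u\in R$.

\begin{fact}[{\cite[Proposition 5.2]{CPT}, \cite[Proposition 1.2]{ACT}, and compactness}]\label{fact:code}
A formula $\varphi(x_1,\ldots,x_{k+1})$ has $\IP_k$ if and only if it encodes every relation on finite sets. It has $\FOP_k$ if and only if it encodes every threshold relation at $k+1$.
\end{fact}

Any finitely many threshold relations are restrictions of a single one. So if each of them is encoded by some instance of $\varphi(\bar x,y)$, then by compactness one instance has $\FOP_k$. The same holds for $\IP_k$. Note also that $\IP_k$ implies $\FOP_k$, and that fixing the first variable at a suitable parameter turns $\FOP_{k+1}$ into $\FOP_k$ and $\IP_{k+1}$ into $\IP_k$.

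\subsection{Grids and flips}
For a finite set $V$, a \emph{$V$-grid} is a family $(P_t)_{t\in V}$ of disjoint finite linear orders, possibly empty. Their elements are called \emph{vertices}.

\begin{definition}\label{def:classes}$~$
\begin{enumerate}[$(1)$]
\item $\bG_V$ is the class of $V$-grids with a relation $R\seq P_V$.
\item Suppose $z\in V$ and $|V|\geq2$. Set $Q=P_{V\setminus\{z\}}$, and call its elements \emph{cells}. Then $\bH_{V,z}$ is the class of $V$-grids with a linear order $<_*$ on $Q\sqcup P_z$ extending the order of $P_z$. In such a structure we set $R=\{(q,v)\in Q\times P_z:q<_*v\}$.
\item $\bH_k=\bH_{[k+1],k+1}$, and $\bF_k$ is its subclass in which $P_{k+1}=\emptyset$.
\item $\bF_{k,N}$ is the subclass of $\bF_{k+1}$ in which $P_{k+1}=[N]$ and $(q,1)<_*\dots<_*(q,N)$ for every $q\in P_{[k]}$.
\end{enumerate}
\end{definition}

Embeddings preserve the parts, their orders, and $R$ or $<_*$. The structures $\cH_k$ and $\cF_k$ are the Fra\"iss\'e limits of $\bH_k$ and $\bF_k$. All of these classes clearly have joint embedding. They also have the Ramsey property, by Corollary \ref{cor:ramsey}.

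\begin{definition}
Two structures $A^+,A^-$ on the same grid differ by a \emph{flip}, with \emph{marked vertices} $(b_t)_{t\in V}$, in the following situations.
\begin{enumerate}[$(1)$]
\item In $\bG_V$: the relation of $A^+$ is that of $A^-$ together with one more tuple $d$. We set $b_t=d_t$.
\item In $\bH_{V,z}$: the two orders differ only by transposing adjacent elements $d\in Q$ and $\beta\in Q\cup P_z$, with $d<_*\beta$ in $A^+$. We set $b_t=d_t$ for $t\neq z$. If $\beta\in P_z$, we set $b_z=\beta$. If $\beta\in Q$, we choose $i$ with $\beta_i\neq d_i$ and set $b_z=\beta_i$.
\end{enumerate}
\end{definition}

The marked vertices are distinct. Any two linear extensions of a finite partial order are joined by adjacent transpositions through linear extensions. Hence, in each class of Definition \ref{def:classes}, any two structures on the same grid are joined by a sequence of flips within the class.

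The next lemma is a short form of the replacement constructions in \cite[Section 4.1]{ACT}.

\begin{lemma}\label{lem:inflate}
Let $A^\pm$ differ by a flip. Let $(X_t)_{t\in V}$ be nonempty finite sets, and let $R_0\seq X_V$ be arbitrary in the case of $\bG_V$ and a threshold relation at $z$ in the case of $\bH_{V,z}$. Form a new grid by replacing each $b_t$ with an interval $X_t$. For $u\in X_V$, let $\sigma_u$ send each $b_t$ to $u_t$ and fix all other vertices. Then the new grid carries a structure $B$ such that $\sigma_u$ embeds $A^+$ in $B$ if $u\in R_0$, and embeds $A^-$ in $B$ otherwise.
\end{lemma}

\begin{proof}
Let $\pi$ send $X_t$ to $b_t$ and fix all other vertices. We apply it to tuples coordinatewise. In $\bG_V$, let the relation of $B$ be the union of $R_0$ and the $\pi$-preimage of the relation of $A^-$.

In $\bH_{V,z}$, let $F$ define $R_0$. We may assume that $X_z$ and the range of $F$ lie in $(0,1)$, and we order $X_z$ as a set of reals. Since $d$ and $\beta$ are adjacent, there is a strictly increasing map $h$ from $(Q\cup P_z,<_*)$ in $A^+$ to $\R$ that sends $d,\beta$ into $(0,1)$ and everything else outside $[0,1]$. For $\gamma$ in the set $Q\cup P_z$ of the new grid, put
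\[
h'(\gamma)=\begin{cases}
F(\gamma)&\text{if }\pi(\gamma)=d,\\
\text{the unique element of $X_z$ occurring in $\gamma$}&\text{if }\pi(\gamma)=\beta,\\
h(\pi(\gamma))&\text{otherwise.}
\end{cases}
\]
Then $h'$ is strictly increasing on $P_z$. Order $B$ by $h'$, breaking ties arbitrarily. The map $h'\circ\sigma_u$ agrees with $h$, except that it sends $d$ to $F(u|_{V\setminus\{z\}})$ and $\beta$ to $u_z$. These are distinct points of $(0,1)$, and the claim follows.
\end{proof}

\subsection{Blueprints}
Fix a finite set $\Lambda$ of \emph{labels}, where each $\lambda\in\Lambda$ has a sort and a \emph{support} $I_\lambda\seq V$. An \emph{array} on $(X_t)_{t\in V}$ is a family of singletons $a_\lambda(g)\in\M$ of the given sorts, for $\lambda\in\Lambda$ and $g\in X_{I_\lambda}$. Labels with empty support play the role of parameters. To a grid we attach single variables $w_\lambda(g)$, for $g\in P_{I_\lambda}$. An embedding $\sigma$ acts on them by $w_\lambda(g)\mapsto w_\lambda(\sigma g)$.

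Let $\bK$ be a class from Definition \ref{def:classes}. A \emph{blueprint} on $\bK$ assigns to each $A\in\bK$ a complete type $p_A$ in the variables of $A$, so that $\sigma(p_A)\seq p_B$ for each embedding $\sigma\colon A\to B$. The following is the usual argument for the modeling property.

\begin{lemma}\label{lem:blueprint}
For each $A\in\bK$, let $\Gamma_A$ be a consistent set of formulas in the variables of $A$. Suppose $\Gamma_B$ implies $\sigma(\Gamma_A)$ for each embedding $\sigma\colon A\to B$. Then there is a blueprint with $\Gamma_A\seq p_A$ for all $A$.
\end{lemma}

\begin{proof}
By compactness of the product of the type spaces, it suffices to meet finitely many conditions $\psi_j\in p_{A_j}\Leftrightarrow\sigma_j(\psi_j)\in p_{B_j}$, where $\sigma_j\colon A_j\to B_j$. Choose $D\in\bK$ embedding all $B_j$. By repeated use of the Ramsey property, there is $C\in\bK$ such that, for any array realizing $\Gamma_C$, there is a copy of $D$ in $C$ on which the truth value of each $\psi_j$ is the same for all embeddings of $A_j$. For each structure $E$ among the $A_j$ and $B_j$, let $p_E$ be the type of the array on one copy of $E$ inside this copy of $D$.
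\end{proof}

\section{Reduction to singletons and composition}\label{sec:reduction}

The aim of this section is Theorem \ref{thm:reduction}, from which Theorems \ref{thm:single} and \ref{thm:comp} follow at once.

\subsection{Schemes}
Given labels as above and a formula $\theta((w_\lambda)_{\lambda\in\Lambda})$, an array \emph{defines} the relation
\[
\{u\in X_V:\M\models\theta((a_\lambda(u|_{I_\lambda}))_{\lambda\in\Lambda})\}.
\]

\begin{definition}
The data $(V,\Lambda,\theta)$ form a \emph{$\bG$-scheme} if every relation on finite sets $(X_t)_{t\in V}$ is defined by some array. Together with $z\in V$, where $|V|\geq 2$, they form an \emph{$\bH$-scheme} if every threshold relation at $z$ is defined by some array.

A $\bG$-scheme is \emph{$n$-admissible} if no $n$ supports cover $V$. An $\bH$-scheme is \emph{$n$-admissible} if any $n$ supports that cover $V\setminus\{z\}$ have total size at most $|V|-1$. Repetitions among the $n$ supports are allowed.
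\end{definition}

In an $n$-admissible scheme of either kind, no $n$ supports cover $V$. In any scheme, each $t\in V$ lies in some support, since some relation to be defined depends on the coordinate $t$. By Lemma \ref{lem:blueprint}, a scheme has a blueprint on $\bG_V$ or $\bH_{V,z}$ such that every realization of $p_A$ defines the relation $R$ of $A$. We call this a blueprint \emph{for} the scheme.

\begin{lemma}\label{lem:extract}
Let $(p_A)$ be a blueprint on $\bG_V$ or $\bH_{V,z}$. Suppose $A^\pm$ differ by a flip, and $p_{A^+},p_{A^-}$ have different restrictions to a set $W$ of variables. Then there is a scheme on $V$ of the corresponding kind whose labels are the elements of $W$, and in which $w_\lambda(g)$ has support
\[
J(g)=\{t\in V: b_t\text{ is an entry of }g\}.
\]
If $(p_A)$ is a blueprint for an $n$-admissible scheme, then the new scheme is $n$-admissible.
\end{lemma}

\begin{proof}
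Choose $\theta'(W)$ in $p_{A^+}$ and not in $p_{A^-}$. Given a relation $R_0$ of the appropriate kind, take $B$ from Lemma \ref{lem:inflate} and an array $a$ realizing $p_B$. The element $a_\lambda(\sigma_u g)$ depends only on $u|_{J(g)}$. These elements therefore form an array for the new labels, and it defines $R_0$ by means of $\theta'$.

For $\bG_V$ we have $J(g)\seq I_\lambda$. For $\bH_{V,z}$ we have $J(g)\setminus\{z\}\seq I_\lambda$ and $|J(g)|\leq|I_\lambda|$. So a violation of admissibility by the new supports gives one by the old supports.
\end{proof}

\begin{lemma}\label{lem:compress}
Fix a scheme, a blueprint for it, and a label $\lambda_0$ with nonempty support $I$. Suppose that on grids with $|P_t|=1$ for all $t\in I$, no flip changes the type of the variables with labels other than $\lambda_0$. Set $V^*=(V\setminus I)\sqcup\{*\}$. Give $\lambda_0$ the support $\{*\}$, and give each other label $\lambda$ the support $I_\lambda\setminus I$. Then the same formula yields a scheme on $V^*$. It is an $\bH$-scheme if the original is an $\bH$-scheme and $z\notin I$, and a $\bG$-scheme otherwise. If the original is $n$-admissible, so is the new scheme.
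\end{lemma}

\begin{proof}
Let $R_0\seq X_{V^*}$ be a relation of the appropriate kind. Consider the grid with $P_t=X_t$ for $t\notin I$ and $P_t=\{e_t\}$ for $t\in I$. For each $s\in X_*$ there is a structure $A_s$ on this grid such that, for $u\in X_{V\setminus I}$,
\[
A_s\models R(e,u)\iff (s,u)\in R_0.
\]
This is clear in $\bG_V$. In $\bH_{V,z}$ with $z\notin I$, it holds because each slice of a threshold relation is a threshold relation. In $\bH_{V,z}$ with $z\in I$, it holds because any set of cells can be placed below the single vertex $e_z$.

The $A_s$ are joined by flips. So the types $p_{A_s}$ have a common restriction to the variables with labels other than $\lambda_0$. Fix one realization of this restriction. The only remaining variable is $w_{\lambda_0}(e)$, and for each $s$ we choose a value $a_{\lambda_0}(s)$ for it that completes a realization of $p_{A_s}$. The resulting array defines $R_0$.

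Suppose $n$ new supports violate admissibility. Since $*$ must be covered, one of their labels is $\lambda_0$. If the new scheme is a $\bG$-scheme, the old supports of the same labels cover $V$, which is impossible. Otherwise the old supports cover $V\setminus\{z\}$ and have total size greater than $(|V^*|-1)+(|I|-1)=|V|-1$, which is also impossible.
\end{proof}

\subsection{The reduction theorem}

\begin{theorem}\label{thm:reduction}
If $T$ has an $n$-admissible scheme, then some formula with parameters in $n+1$ single variables has $\FOP_n$.
\end{theorem}

\begin{proof}
Define the \emph{weight} of a support $I$ by $\wt(I)=2|I|-1$ if the scheme is an $\bH$-scheme and $z\in I$, and by $\wt(I)=2|I|$ otherwise. Let $N_j$ be the number of labels whose support has weight $j$. The \emph{rank} of a scheme is
\[
(|V|,\ \varepsilon,\ N_{2|V|},\ldots,N_2,N_1),
\]
where $\varepsilon=0$ for $\bG$-schemes and $\varepsilon=1$ for $\bH$-schemes. Ranks are well ordered lexicographically. Choose an $n$-admissible scheme of least rank, and a blueprint for it.

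\medskip
\noindent\emph{Claim 1.} In Lemma \ref{lem:extract}, for each label $\lambda$ and each $g\in P_{I_\lambda}$ we have $\wt(J(g))\leq\wt(I_\lambda)$. Equality holds for at most one $g$.

\noindent\emph{Proof.} In $\bG_V$, and in $\bH_{V,z}$ when $\beta\in P_z$, we have $J(g)\seq I_\lambda$, with equality only for $g=(b_t)_{t\in I_\lambda}$. Now suppose $\beta\in Q$, so that no vertex of $P_z$ is marked. If $z\in I_\lambda$, then $|J(g)|<|I_\lambda|$ and the weight drops. If $z\notin I_\lambda$, then $\wt(J(g))\leq 2|I_\lambda|$. Equality requires that every entry of $g$ is marked and that none is $b_z$, so again $g=(b_t)_{t\in I_\lambda}$.\hfill$\dashv$

\medskip
\noindent\emph{Claim 2.} All supports have size at most one, and each $t\in V$ lies in the support of exactly one label.

\noindent\emph{Proof.} Suppose not. We choose a label $\lambda_0$ according to the first of the following cases that applies.
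\begin{enumerate}[$(a)$]
\item Some support has size at least two. Let $\lambda_0$ have maximal weight. Its support then has size at least two.
\item Two labels have the same support $\{t\}$ of weight $2$. Let $\lambda_0$ be one of them. Its weight is again maximal.
\item The scheme is an $\bH$-scheme, each $t\neq z$ supports exactly one label, and $z$ supports $\ell\geq2$ labels. Let $\lambda_0$ be one of these $\ell$ labels.
\end{enumerate}
Suppose first that the hypothesis of Lemma \ref{lem:compress} holds for $\lambda_0$. That lemma lowers $|V|$ in case $(a)$. In case $(b)$ it lowers $N_2$ and leaves the earlier entries of the rank unchanged. In case $(c)$ it preserves $|V|$ and lowers $\varepsilon$. Each outcome contradicts minimality.

So on some grid with $|P_t|=1$ for all $t\in I_{\lambda_0}$, a flip changes the type of the set $W$ of variables with labels other than $\lambda_0$. Apply Lemma \ref{lem:extract} to $W$. This preserves $|V|$ and $\varepsilon$. In cases $(a)$ and $(b)$, let $j$ be the weight of $\lambda_0$. By Claim 1, no new label has weight above $j$, and at most $N_j-1$ have weight $j$.

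In case $(c)$, Claim 1 shows that no new label has weight above $2$, and that $N_2$ does not increase. The new labels of weight $1$ are the variables in $W$ attached to $b_z$. If $\beta\in P_z$ there are $\ell-1$ of them. If $\beta\in Q$ there is exactly one, because $b_z\in P_i$ for some $i\neq z$. Either number is less than $\ell$. So the rank drops in all three cases, a contradiction.\hfill$\dashv$

\medskip
By Claim 2 and Fact \ref{fact:code}, an instance of $\theta$ in $|V|$ single variables has $\FOP_{|V|-1}$. Since no $n$ supports cover $V$, we have $|V|\geq n+1$. Fixing the surplus variables at parameters finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}]
Split the variables of a formula with $\FOP_k$ into singletons. This gives an $\bH$-scheme on $[k+1]$ whose supports have size one. It is $k$-admissible, so Theorem \ref{thm:reduction} applies.
\end{proof}

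The following statement contains Theorem \ref{thm:comp}, since $n$ sets of size at most $k$ have total size at most $kn$.

\begin{corollary}\label{cor:comp}
Suppose the reduct of $T$ to $\cL_0$ is $\NFOP_n$, and $\theta(w_1,\ldots,w_d)$ is an $\cL_0$-formula. For $j\in[d]$, let $f_j$ be an $\cL$-definable function of $(x_t)_{t\in I_j}$, where $I_j\seq[m+1]$. Assume that any $n$ of the sets $I_j$ (with repetitions allowed) that cover $[m]$ have total size at most $m$. Then $\theta(f_1,\ldots,f_d)$ is $\NFOP_m$ in $T$.
\end{corollary}

\begin{proof}
Otherwise, give each single variable in $w_j$ the support $I_j$. Evaluating the $f_j$ on tuples that encode a threshold relation gives an array defining that relation. So $\theta$ yields an $n$-admissible $\bH$-scheme in the reduct, contrary to Theorem \ref{thm:reduction}.
\end{proof}

\begin{remark}\label{rem:sharp}
Theorem \ref{thm:comp} is optimal in two senses. Add a new infinite sort $X$, and identify $X^{kn}$ with $(X^k)^n$.
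\begin{enumerate}[$(1)$]
\item If $\theta(w_1,\ldots,w_{n+1})$ has $\FOP_n$, then for any linear order $<_*$ on $X^{kn}\sqcup X$ there are functions such that $\theta(f_1(\bar x_1),\ldots,f_n(\bar x_n),f_{n+1}(y))$ defines $(\bar x_1,\ldots,\bar x_n)<_*y$. For a suitable order this has $\FOP_{kn}$. So the hypothesis $\NFOP_n$ is necessary.
\item The generic $n$-uniform hypergraph is $\NFOP_n$ by \cite[Proposition 3.25]{ACT}. (For $n=1$, take an infinite and coinfinite predicate.) If $E$ is its edge relation, then $E(f_1(\bar x_1),\ldots,f_n(\bar x_n))$ defines any prescribed subset of $X^{kn}$ for suitable $f_j$. So for $kn\geq2$, such a composition can have $\FOP_{kn-1}$.
\end{enumerate}
For $\NIP$, Chernikov and He need only that no $n$ of the sets $I_j$ cover $[m+1]$. We do not know whether this weaker condition suffices in Corollary \ref{cor:comp}.
\end{remark}

\section{Collapsing indiscernibles and neighboring dividing lines}

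In this section all supports have size at most one. We write $a_g$ for the tuple of variables attached to a vertex $g$, and also for its value in an array. For a tuple $q$ of vertices, $a_q$ is the concatenation of the corresponding tuples.

\subsection{The collapse theorem}
By compactness, blueprints of this kind on $\bH_k$ or $\bF_k$ correspond to sequences indexed by $\cH_k$ or $\cF_k$ that are indiscernible over the values of the labels with empty support. The sequence collapses exactly when $p_A$ depends only on the grid of $A$.

Suppose $\varphi(x_1,\ldots,x_k,w)$ has $\FOP_k$, and fix a blueprint for the corresponding $\bH$-scheme. For $A\in\bF_k$ and $X\seq Q$, call the pair $(A,X)$ \emph{consistent} if $p_A$ contains
\[
\exists w\bigwedge_{q\in Q}\varphi(a_q,w)^{q\in X}.
\]
We will use two observations.
\begin{enumerate}
\item[$(\dagger)$] If $X$ is an initial segment of $(Q,<_*)$, then $(A,X)$ is consistent. Indeed, we can extend $A$ by a vertex of $P_{k+1}$ lying in that cut.
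\item[$(\ddagger)$] If every pair is consistent, then $\varphi$ has $\IP_k$, by Fact \ref{fact:code}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:collapse}]
$(i)\Rightarrow(ii),(iii)$. A blueprint on $\bF_k$ extends to $\bH_k$ by attaching no variables to $P_{k+1}$. If a blueprint on $\bH_k$ does not collapse, then some flip changes $p_A$. Lemma \ref{lem:extract} gives an $\bH$-scheme on $[k+1]$ with supports of size at most one, so $T$ has $\FOP_k$.

$(iii)\Rightarrow(i)$. If $T$ has $\FOP_k$, take a blueprint for the formula given by Theorem \ref{thm:single}. It defines $R$, so it does not collapse.

$(ii)\Rightarrow(i)$. Suppose $\varphi$ has $\FOP_k$. By $(ii)$, consistency of $(A,X)$ does not depend on $<_*$. Any $X$ is an initial segment of some order, so $\varphi$ has $\IP_k$ by $(\dagger)$ and $(\ddagger)$.

Now attach a tuple $a_g$ of sort $x_t$ to each $g\in P_t$ for $t\in[k]$, and a further tuple $c_g$ of sort $w$ to each $g\in P_k$. For $A\in\bF_k$, let $\Gamma_A$ consist of the formulas
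\[
\varphi(a_s,a_g,c_{g'})^{(s,g)<_*(s,g')}\qquad(s\in P_{[k-1]},\ g,g'\in P_k).
\]
This set is consistent, since $\varphi$ encodes every relation on finite sets. Lemma \ref{lem:blueprint} gives a blueprint on $\bF_k$ containing these sets. It does not collapse, contrary to $(ii)$.
\end{proof}

\subsection{Increasing functions}
An increasing function can behave independently on each of many consecutive blocks of its domain. The next proof treats such a block as a single vertex.

\begin{proof}[Proof of Theorem \ref{thm:IFOP}]
Clearly $\FOP_k$ implies $\IFOP_k$. Suppose, toward a contradiction, that $T$ is $\NFOP_k$ and $\varphi(x_1,\ldots,x_k,w)$ has $\IFOP_k$. Fix $N$ and work in $\bF_{k,N}$. We write cells as $(s,y,r)$, with $s\in P_{[k-1]}$, $y\in P_k$, and $r\in[N]$. Attach a tuple $a_g$ of sort $x_t$ to each $g\in P_t$ for $t<k$. Attach tuples $b_{y,1},\ldots,b_{y,N}$ of sort $x_k$ to each $y\in P_k$. For $y\in P_k$ and $X\seq P_{[k-1]}\times[N]$, let $\delta_{y,X}$ be the formula
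\[
\exists w\bigwedge_{s,r}\varphi(a_s,b_{y,r},w)^{(s,r)\in X}.
\]
Let $\Gamma_A$ consist of all $\delta_{y,X}$ such that $X$ is a final segment of the order that $<_*$ induces on the cells with middle entry $y$. Then $\Gamma_B$ implies $\sigma(\Gamma_A)$ for each embedding $\sigma\colon A\to B$.

To see that $\Gamma_A$ is consistent, number the cells increasingly, comparing them first by $y$ and then by $<_*$. Let $G(s,y,r)$ be the number of $(s,y,r)$. For fixed $s$, this is an increasing function on the lexicographic order $P_k\times[N]$. Identify that order, and each $P_t$ with $1<t<k$, with an initial segment of $\omega$. For each $s_1\in P_1$, the function $G(s_1,\cdot)$ then extends to a function on $\omega^{k-1}$ that is weakly increasing in its last argument. So $\IFOP_k$ provides tuples with
\[
\M\models\varphi(a_s,b_{y,r},c_j)\iff j\leq G(s,y,r).
\]
The $c_j$ witness all formulas in $\Gamma_A$. Let $(p_A)$ be a blueprint containing the $\Gamma_A$.

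\medskip
\noindent\emph{Claim.} If $|P_k|=1$, then $p_A$ depends only on the grid of $A$.

\noindent\emph{Proof.} Otherwise $p_{A^+}\neq p_{A^-}$ for some $A^\pm\in\bF_{k,N}$ differing by a flip of cells $d=(s,y,r)$ and $\beta=(s',y,r')$. Cells with the same $s$ and $y$ have a prescribed order, so $s\neq s'$. Choose the marked vertex $b_z$ to be $s'_i$, where $s'_i\neq s_i$.

Let $R_0\seq X_{[k]}\times X_z$ be a threshold relation. Apply Lemma \ref{lem:inflate} in $\bF_{k+1}$ to $R_0$, with the one-point set $X_{k+1}=\{r\}$ as a dummy coordinate. The last part of the resulting structure $B$ is still $[N]$. Each chain $(q,1),\ldots,(q,N)$ of $B$ lies in the image of some $\sigma_u$, so $B\in\bF_{k,N}$.

Realize $p_B$, and choose a formula in $p_{A^+}$ and not in $p_{A^-}$. Evaluated along $\sigma_u$, it holds exactly when $u\in R_0$. Each of its variables is attached to a single vertex, so its value depends on at most one coordinate of $u$. The formula does not depend on $R_0$. Hence $T$ has $\FOP_k$, a contradiction.\hfill$\dashv$

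\medskip
Take the grid with $|P_t|=N$ for $t<k$ and $P_k=\{y\}$, and realize the common type $p$ of all structures on it. Given $\tau\colon P_{[k-1]}\to\{0,\ldots,N\}$, the set $X=\{(s,r):r>\tau(s)\}$ is a final segment in one of these structures. So $\delta_{y,X}\in p$, and there is $c_\tau$ such that
\[
\M\models\neg\varphi(a_s,b_{y,r},c_\tau)\iff r\leq\tau(s).
\]
Here the $a_s$ and $b_{y,r}$ do not depend on $\tau$. Since $N$ was arbitrary, compactness shows that $\neg\varphi$ has $\FOP_k$ with its variables in the order $w,x_1,\ldots,x_k$. This is a contradiction.
\end{proof}

\subsection{Theories without $\SOP_3$}
Recall that $T$ has $\SOP_3$ if some definable binary relation on tuples has arbitrarily long chains and no directed $3$-cycle. Here a chain is a sequence in which each term is related to all later terms. The sorting argument below is modeled on Shelah's proof that an unstable theory has IP or the strict order property \cite{Sh}. Its last step is his criterion for $\SOP_3$ from \cite{Sh500}.

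\begin{proof}[Proof of Theorem \ref{thm:SOP}]
Suppose $\varphi(x_1,\ldots,x_k,w)$ has $\FOP_k$ but not $\IP_k$. We use consistent pairs as in $(\dagger)$ and $(\ddagger)$. Say that $(B,Y)$ \emph{covers} $(A,X)$ if there is a map $\pi$ from each part of $B$ to the corresponding part of $A$ that is weakly increasing both on parts and on cells, and satisfies $Y=\pi^{-1}(X)$. Call a pair \emph{robust} if all its covers are consistent. If $X$ is an initial segment, then so is $Y$ in every cover, so $(A,X)$ is robust by $(\dagger)$. By $(\ddagger)$, some pair is not robust.

Changing the order by flips while keeping $X$ fixed, we find $A^\pm$ such that $(A^+,X)$ is robust and $(A^-,X)$ is not. Let $d,e$ be the transposed cells, with $d<_*e$ in $A^+$. Fix $i$ with $d_i\neq e_i$. Let $(B,Y)$ be an inconsistent cover of $(A^-,X)$ via $\pi$, and set $D=\pi^{-1}(d_i)$ and $E=\pi^{-1}(e_i)$.

Let $y$, $y'$, and $c$ list the variables attached to $D$, to $E$, and to the remaining vertices of $B$, respectively. Let $\psi_1(w,y',c)$ be the conjunction of $\varphi(a_q,w)^{q\in Y}$ over the cells $q$ of $B$ with $q_i\in E$. Let $\psi_0(w,y,c)$ be the conjunction over all other cells. Then $p_B$ contains $\neg\exists w(\psi_0\wedge\psi_1)$.

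Fix $N$. Form a grid $C$ by replacing each $g\in D\cup E$ with an interval $\{g\}\times[N]$, and let $\rho\colon C\to B$ be the projection. Order the cells of $C$ by their images in $B$, breaking ties arbitrarily. The cells $q$ with $\pi\rho(q)\in\{d,e\}$ form an interval, and each of them has a \emph{level} in $[N]$, read from its $i$th entry. Reorder this interval first by level and then by the image in $B$.

Consider the substructures of $C$ that keep all vertices outside $(D\cup E)\times[N]$.
\begin{enumerate}[$(1)$]
\item For $s<s'$, keep also $D\times\{s'\}$ and $E\times\{s\}$. The cells over $e$ then precede those over $d$, so $\rho$ is an isomorphism from this substructure onto $B$.
\item For $r\in[N]$, keep instead $D\times\{s:s<r\}$ and $E\times\{s:s>r\}$. The cells over $d$ then precede those over $e$. So this substructure, with the preimage of $X$, covers $(A^+,X)$ via $\pi\rho$, and is therefore consistent.
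\end{enumerate}
Realize $p_C$, and let $y_s,y'_s,c$ be the values on $D\times\{s\}$, on $E\times\{s\}$, and on the remaining vertices. By $(1)$, $\psi_0(w,y_{s'},c)\wedge\psi_1(w,y'_s,c)$ is inconsistent for $s<s'$. By $(2)$, there is $w_r$ satisfying $\psi_0(w,y_s,c)$ for all $s<r$ and $\psi_1(w,y'_s,c)$ for all $s>r$.

For tuples $v_j=(w_j,y_j,y'_j,c_j)$, let $\chi(v_1,v_2)$ be
\[
c_1=c_2\wedge\psi_0(w_2,y_1,c_1)\wedge\psi_1(w_1,y'_2,c_1)\wedge\neg\exists w\big(\psi_0(w,y_2,c_1)\wedge\psi_1(w,y'_1,c_1)\big).
\]
This formula does not depend on $N$, and the tuples $(w_s,y_s,y'_s,c)$ form a chain of length $N$. If $\chi(v_2,v_3)$ and $\chi(v_3,v_1)$ hold, then $w_3$ satisfies $\psi_0(w,y_2,c_1)\wedge\psi_1(w,y'_1,c_1)$, so $\chi(v_1,v_2)$ fails. Thus $T$ has $\SOP_3$. The last assertion of the theorem follows because simple theories do not have $\SOP_3$ \cite{Sh500}.
\end{proof}

\section{Vector spaces with a multilinear form}

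We now apply the previous results to multilinear forms. Let $K$ be an expansion of a field that eliminates quantifiers in a language $\cL_K$ containing the field operations, including inversion. We use the two-sorted language $\cL^K_f$ of \cite[Section 5.2]{ACT}. It consists of $\cL_K$, the vector space operations, a $k$-linear form $f$, and coordinate functions. The latter return the coefficients of $v_{p+1}$ with respect to $v_1,\ldots,v_p$ when these $p$ vectors are independent and $v_{p+1}$ lies in their span, and return $0$ otherwise.

The form is \emph{generic} if, for every $N$ and every family of scalars $(c_j)_{j\in[N]^k}$, there are vectors $v_{t,i}$ with $f(v_{1,j_1},\ldots,v_{k,j_k})=c_j$ for all $j$. This is a first-order condition.

\begin{theorem}\label{thm:forms}
Let $T$ be a complete $\cL^K_f$-theory of vector spaces over models of $\Th(K)$ with a $k$-linear form, and assume $T$ eliminates quantifiers. If $K$ is $\NFOP_n$, then $T$ is $\NFOP_{kn}$. The converse holds if the form is generic.
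\end{theorem}

\begin{proof}
We begin with a consequence of quantifier elimination (compare \cite[Section 5.2]{ACT}). Let $\bar v$ be linearly independent, let $\bar c$ be scalars, and let $f(\bar v)$ list the values of $f$ on all $k$-tuples from $\bar v$. If $F_0$ is the $\cL_K$-structure generated by $\bar c$ and $f(\bar v)$, then $\bar v\bar c$ generates the substructure $(\operatorname{Span}_{F_0}\bar v,F_0)$. An isomorphism between two such fields that matches these generators extends semilinearly to an isomorphism of the substructures. Hence:
\begin{equation}\label{eq:QE}
\text{for independent $\bar v$, the $\cL_K$-type of $\bar c\,f(\bar v)$ determines the type of $\bar v\bar c$.}
\end{equation}

Suppose $T$ has $\FOP_m$, where $m=kn$. Consider the $\bH$-schemes on $[m+1]$, with $z=m+1$, whose supports have size at most one. Choose one that minimizes first the number of vector labels with nonempty support, and then the number with empty support. Fix a blueprint for it. Let $A^+$ and $A^-$ be the structures with one vertex in each part, in which $R$ holds and fails, respectively.

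\medskip
\noindent\emph{Claim.} In $p_{A^+}$ and in $p_{A^-}$, the vector variables are linearly independent.

\noindent\emph{Proof.} The variables with empty support have the same type in every $p_B$. If the vectors among them were dependent, we could replace one by a linear combination of the others, using new scalar labels with empty support. This would contradict minimality.

So if the claim fails for $A\in\{A^+,A^-\}$, then $p_A$ says that the vector variable of some label $\lambda$ with support $\{t\}$ lies in the span of the other vector variables. Given $B\in\bH_m$, extend it to a structure $C$ with one new vertex $g_s$ in each part $s\neq t$, so that these vertices together with any $g\in P_t(B)$ form a copy of $A$. If $t=z$, this is done by putting the cell $(g_s)_{s\neq z}$ at the appropriate end of $<_*$. If $t\neq z$, we put $g_z$ at the appropriate end.

Realize $p_C$. For each $g\in P_t(B)$, the vector $a_\lambda(g)$ is a linear combination of the other vectors attached to $g$, the vectors with empty support, and the vectors attached to the $g_s$. Substitute such a combination for $w_\lambda$ in $\theta$. Use new scalar labels with support $\{t\}$ for the coefficients, and new labels with empty support for the vectors attached to the $g_s$. The new formula does not depend on $B$, and the new array still defines the relation of $B$. This gives a scheme with fewer vector labels of nonempty support, a contradiction.\hfill$\dashv$

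\medskip
The types $p_{A^+}$ and $p_{A^-}$ differ on $\theta$. By the claim and \eqref{eq:QE}, they differ on an $\cL_K$-formula $\theta'$ applied to the scalar variables and to values of $f$ on $k$-tuples of vector variables. Every tuple in $P_{[m+1]}(B)$ spans a copy of $A^+$ or $A^-$. So $\theta'$ or its negation gives an $\bH$-scheme on $[m+1]$ in $\Th(K)$, with supports of size at most $k$. It is $n$-admissible, and $K$ has $\FOP_n$ by Theorem \ref{thm:reduction}.

Conversely, suppose $K$ has $\FOP_n$ and $f$ is generic. By Theorem \ref{thm:single}, some formula $\psi(y_1,\ldots,y_n,y)$ with parameters in single scalar variables has $\FOP_n$. View a threshold relation on $[N]^{kn}\times X_z$ as one on $([N]^k)^n\times X_z$, and encode it by $\psi$. By genericity, each of the $n$ resulting families of scalars indexed by $[N]^k$ is a family of values of $f$. Hence $\psi(f(\bar x_1),\ldots,f(\bar x_n),y)$ encodes the relation, and so it has $\FOP_{kn}$.
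\end{proof}

Following \cite{CH3}, an alternating $k$-linear form on a space $W$ is \emph{non-degenerate} if it induces an injective map from $\bigwedge^{k-1}W$ to the dual of $W$.

\begin{proof}[Proof of Theorem \ref{thm:alt}]
Name the definable relations of $K$. Chernikov and Hempel \cite{CH3} proved that the theory in question is then complete and eliminates quantifiers in $\cL^K_f$. (Their predicates for linear independence are quantifier-free definable from the coordinate functions.)

It remains to check genericity. Choose linearly independent vectors $v_{t,i}$ for $t<k$ and $i\in[N]$. The products $v_{1,j_1}\wedge\dots\wedge v_{k-1,j_{k-1}}$ are linearly independent, and hence so are the functionals they induce. These functionals therefore take any prescribed values at a suitable vector, which lets us choose each $v_{k,i}$. Now apply Theorem \ref{thm:forms}.
\end{proof}

\section{Verification of the Ramsey property}\label{sec:ramsey}

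This section is independent of the model theory above. A class has the \emph{Ramsey property} if for all $A,B$ in the class and all $r$ there is $C$ in the class such that every $r$-coloring of the embeddings $A\to C$ is constant on those that factor through some fixed embedding $B\to C$. We use the following form of the Ne\v set\v ril--R\"odl and Abramson--Harrington theorem \cite{NR,AH}.

\begin{fact}\label{fact:NR}
For a finite nonempty set $\Omega$, the class of $[k]$-grids with a map $P_{[k]}\to\Omega$ has the Ramsey property.
\end{fact}

To obtain this form, apply the theorem to ordered structures with unary predicates for the parts and one $k$-ary relation for each element of $\Omega$. Then discard the vertices not in exactly one part, and assign arbitrary values to the tuples not in exactly one relation.

Let $\bK$ be a class of finite relational structures with a unary predicate $U$. The \emph{blow-up} $\bK_k(U)$ of \cite[Section 3.2]{ACT} can be described as follows. A member $A$ consists of a $[k]$-grid and a structure $A^\flat\in\bK\cup\{\emptyset\}$ with $U(A^\flat)=P_{[k]}$. An embedding $\gamma\colon A\to B$ consists of an embedding of grids and an embedding $\gamma^\flat\colon A^\flat\to B^\flat$ that agree on $P_{[k]}$.

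\begin{theorem}\label{thm:ramsey}
Let $\bK$ be a Fra\"iss\'e class of finite linearly ordered structures in a finite relational language. Assume $\bK$ has disjoint amalgamation, and every member extends to members in which $U$ is arbitrarily large. If $\bK$ has the Ramsey property, then so does $\bK_k(U)$.
\end{theorem}

\begin{proof}
Fix $A,B\in\bK_k(U)$ and $r$. Choose $L\in\bK$ witnessing the Ramsey property for $A^\flat$, $B^\flat$, and $r$. (If $A^\flat$ is empty, any $L$ embedding $B^\flat$ will do.) We may assume that $\Omega=U(L)$ has at least two elements. An embedding $\alpha\colon A^\flat\to L$ makes the grid of $A$ into an $\Omega$-valued grid $A_\alpha$. Likewise, each $\beta\colon B^\flat\to L$ gives $B_\beta$.

Let $D$ be an $\Omega$-valued grid embedding all the $B_\beta$. Apply Fact \ref{fact:NR} once for each $\alpha$. This gives a grid $C_0$, with map $\nu\colon P_{[k]}(C_0)\to\Omega$, such that whenever the embeddings of every $A_\alpha$ into $C_0$ are $r$-colored, some copy of $D$ is monochromatic for each $\alpha$ separately.

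We now replace each $u\in\Omega$ by $|\nu^{-1}(u)|$ copies of itself. To duplicate a point of a structure in $\bK$, disjointly amalgamate two copies of that structure over the complement of the point. Repeating this, and deleting the points not needed, we obtain $C^\flat\in\bK\cup\{\emptyset\}$ with universe $P_{[k]}(C_0)\sqcup(L\setminus\Omega)$. By induction on the number of duplications, the map $\nu\cup\mathrm{id}\colon C^\flat\to L$ is an embedding on every subset on which it is injective. Let $C\in\bK_k(U)$ consist of $C^\flat$ and the grid of $C_0$.

Given $\alpha$ and an embedding $\sigma\colon A_\alpha\to C_0$, define $[\alpha,\sigma]\colon A\to C$ by $\sigma$ on the grid and by $\alpha$ on $A^\flat\setminus U(A^\flat)$. The composite of $[\alpha,\sigma]^\flat$ with $\nu\cup\mathrm{id}$ is the embedding $\alpha$, so $[\alpha,\sigma]$ is an embedding. We use the same notation for $B$.

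Now $r$-color the embeddings $A\to C$. By the choice of $C_0$, there is $\tau\colon D\to C_0$ such that, for $\sigma\colon A_\alpha\to D$, the color of $[\alpha,\tau\sigma]$ depends only on $\alpha$. Give $\alpha$ this color, or any color if there is no such $\sigma$. By the choice of $L$, there is $\beta\colon B^\flat\to L$ such that all $\alpha$ factoring through $\beta$ have the same color. Choose $\iota\colon B_\beta\to D$. For every $\gamma\colon A\to B$ we have
\[
[\beta,\tau\iota]\circ\gamma=[\beta\gamma^\flat,\tau\iota\gamma],
\]
so all of these embeddings have the same color.
\end{proof}

\begin{corollary}\label{cor:ramsey}
All classes in Definition \ref{def:classes} have the Ramsey property.
\end{corollary}

\begin{proof}
For $\bG_V$ this is Fact \ref{fact:NR}. The class $\bH_{V,z}$ is a blow-up of the class of linear orders with a unary predicate, which is Ramsey by Fact \ref{fact:NR} with $k=1$ and $|\Omega|=2$. This reproves \cite[Theorem 6.1]{ACT}.

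The class $\bF_{k,N}$ is the blow-up of the class $\bK$ of finite sets $A=U(A)$ with a linear order $\prec$ on $A\times[N]$ such that $(u,1)\prec\dots\prec(u,N)$ for all $u$. We code $\prec$ by binary relations, and order $A$ by comparing the pairs $(u,1)$. This class has disjoint amalgamation because linear orders do.

To see that $\bK$ is Ramsey, let $L$ be the set of increasing $N$-tuples from a large set $[M]$. Order the pairs $(u,r)$ by the value $u_r$, breaking ties arbitrarily. Each subset of $[M]$ of size $N|A|$ is order isomorphic to $A\times[N]$, and so determines an embedding $A\to L$. If $\beta\colon B\to L$ is determined by a set $H$, then every embedding $A\to L$ factoring through $\beta$ is determined by a subset of $H$. So Ramsey's theorem gives the Ramsey property for $\bK$, and Theorem \ref{thm:ramsey} applies. Finally, $\bF_k$ is the case $N=1$.
\end{proof}

\begin{thebibliography}{99}

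\bibitem{ACT} A. Abd Aldaim, G. Conant, and C. Terry, \emph{Higher arity stability and the functional order property}, arXiv:2305.13111.

\bibitem{AH} F. G. Abramson and L. A. Harrington, \emph{Models without indiscernibles}, J. Symbolic Logic \textbf{43} (1978), 572--600.

\bibitem{CHe} A. Chernikov and Y. He, \emph{The Composition Lemma for $n$-dependence}, arXiv:2609.01230.

\bibitem{CH2} A. Chernikov and N. Hempel, \emph{On $n$-dependent groups and fields II}, Forum Math. Sigma \textbf{9} (2021), e38.

\bibitem{CH3} A. Chernikov and N. Hempel, \emph{On $n$-dependent groups and fields III. Multilinear forms and invariant connected components}, arXiv:2412.19921.

\bibitem{CPT} A. Chernikov, D. Palac\'in, and K. Takeuchi, \emph{On $n$-dependence}, Notre Dame J. Form. Log. \textbf{60} (2019), 195--214.

\bibitem{Han} J. E. Hanson, \emph{Indiscernible extraction at small large cardinals from a higher-arity stability notion}, arXiv:2506.19147.

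\bibitem{Kim} J. Kim, \emph{$n$-variable theorems for dividing lines characterized by positive consistency-inconsistency configurations, and their applications to preservation problems}, arXiv:2609.36394.

\bibitem{NR} J. Ne\v set\v ril and V. R\"odl, \emph{Partitions of finite relational and set systems}, J. Combin. Theory Ser. A \textbf{22} (1977), 289--312.

\bibitem{Sh} S. Shelah, \emph{Classification theory and the number of nonisomorphic models}, 2nd ed., North-Holland, 1990.

\bibitem{Sh500} S. Shelah, \emph{Toward classifying unstable theories}, Ann. Pure Appl. Logic \textbf{80} (1996), 229--255.

\bibitem{Si} P. Simon, \emph{A note on NIP and stability in one variable}, arXiv:2103.15799.

\bibitem{Tak} K. Takeuchi, talk on the $2$-order property, Asian Logic Conference, Daejeon, 2017.

\bibitem{TW1} C. Terry and J. Wolf, \emph{Higher-order generalizations of stability and arithmetic regularity}, arXiv:2111.01739.

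\bibitem{TW2} C. Terry and J. Wolf, \emph{Irregular triads in $3$-uniform hypergraph regularity}, arXiv:2111.01737.

\end{thebibliography}

\end{document}
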